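\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\dgh}{\delta_{\mathcal{GH}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{An FPT approximation scheme for the Gromov-Hausdorff distance between trees, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromov-Hausdorff distance compares two metric spaces through the additive distortion of the best correspondence between them. For metric trees, it is known to be NP-hard to approximate within a factor less than $3$. Farahbakhsh Touli and Wang gave a fixed-parameter tractable (FPT) algorithm with factor $14$, whose parameter $\tau$ measures how much the trees branch at the scale of their distance. We improve the factor from $14$ to $1+\eta$, for every $\eta\in(0,1]$. The running time is $(2/\eta)^{O(\tau)}$ times a polynomial, so for fixed $\eta$ the dependence on the parameter also improves, from $2^{O(\tau\log\tau)}$ to $2^{O(\tau)}$.

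We then show that neither the error nor the parameter can be removed. Computing the distance exactly is NP-hard even when $\tau\le 12$. For unrestricted trees with $n$ nodes and unit edge lengths, it is NP-hard to approximate the distance within a factor $n^c$, for an absolute constant $c>0$. The same holds for the interleaving distance between merge trees and for the Gromov-Hausdorff distance between finite metric spaces. Finally, the dependence $2^{O(\tau)}$ is optimal for every fixed factor less than $2$ under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

The \emph{Gromov-Hausdorff distance} $\dgh(X,Y)$ between two metric spaces is half the least additive error with which their points can be put in correspondence \cite{Gromov}. We study the complexity of computing it for \emph{metric trees}: finite trees whose edges are segments of prescribed lengths, equipped with the shortest path metric.

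Agarwal et al.\ \cite{AFNSW} and Schmiedl \cite{Sch} showed that approximating this distance within a factor less than $3$ is NP-hard. Agarwal et al.\ also gave a polynomial-time algorithm with factor $O(\min\{n,\sqrt{rn}\})$, where $n$ is the number of nodes and $r$ is the ratio of the longest edge to the shortest. Their algorithm passes through the \emph{interleaving distance} between merge trees \cite{MBW}, to which they reduce the problem at the cost of a constant factor.

Farahbakhsh Touli and Wang \cite{TW} computed the interleaving distance exactly in FPT time. They deduced a $14$-approximation of $\delta^*=\dgh(X,Y)$ in time $O(n^4\log n+n^2 2^{t}t^{t+2}\log^3 n)$. Here $t=2\htau_{28\delta^*}$, and $\htau_r$ is the largest sum of node degrees in a ball of radius $r$. To our knowledge the factors $3$ and $14$ have not been improved since; see the recent account in \cite{MRW}. Two questions remain. Can the distance be computed exactly under this parameter? Can a constant factor be achieved without it?

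\vspace*{0.08in}\noindent{\bf New work.}
We answer both questions in the negative, assuming $\mathrm{P}\ne\mathrm{NP}$, and give an approximation scheme that comes arbitrarily close to the first goal.
\begin{enumerate}\itemsep0pt
\item For every $\eta\in(0,1]$, a $(1+\eta)$-approximation of $\delta^*$ can be computed in time $(2/\eta)^{O(\tau)}$ times a polynomial, where $\tau=\htau_{7\delta^*}$ (Theorem~\ref{thm:main}).
\item Computing $\delta^*$ exactly is NP-hard, even for caterpillars of maximum degree $3$ with $\htau_{28\delta^*}\le12$ (Theorem~\ref{thm:exact}).
\item For some $c>0$, it is NP-hard to approximate $\delta^*$ within a factor $n^c$, even with unit edge lengths (Theorem~\ref{thm:gap}). This carries over to merge trees and to finite metric spaces (Corollary~\ref{cor:gap}).
\item Under the Exponential Time Hypothesis (ETH), no factor less than $2$ can be achieved in time $2^{o(\tau)}$ times a polynomial (Theorem~\ref{thm:eth}).
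\end{enumerate}

Our algorithm avoids merge trees, and with them the constant loss. By an extension theorem of Lang, Pav\'on and Z\"ust \cite{LPZ}, it suffices to choose a partner for each leaf. In Section~\ref{sec:decision} we show that the interaction of such choices across a cut point is captured by a signature of $O(\tau\log(2/\eta))$ bits, together with one base point. This gives a dynamic program, and the scheme follows in Section~\ref{sec:scheme}.

The exact problem is hard because small errors can be forced to accumulate along a long path, which lets us encode {\sc Partition} (Section~\ref{sec:exact}). The polynomial gap (Section~\ref{sec:gap}) comes from a cyclic family of combs. Rotating the family by $\xi$ steps costs distortion proportional to $|\xi|$ and moves exactly $\xi$ branches of each chosen length away from the root. The trees can therefore express linear equations, with the distance measuring the size of an integer solution.

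\vspace*{0.08in}\noindent{\bf More on related work.}
M\'emoli, Smith and Wan \cite{MSW} gave an exact FPT algorithm for ultrametric spaces. M\'emoli, Rodr\'iguez-Mart\'in and Wan \cite{MRW} compute in polynomial time a variant of the distance in which the ambient space must be a tree. Breitung, Gervens and P\"orzgen \cite{BGP} proved additive inapproximability for unweighted graphs, and Majhi \cite{Majhi} gave a constant-factor approximation for subsets of the plane.

The problem from which we reduce in Section~\ref{sec:gap} is a form of the closest vector problem in the $\ell_\infty$ norm. Its inapproximability goes back to Arora et al.\ \cite{ABSS} and Dinur \cite{Dinur}. Polynomial-factor hardness of the Euclidean closest vector problem was proved by OpenAI \cite{OpenAI}; see \cite{Song,HS} for later developments. Our Lemma~\ref{lem:linear} is an adaptation of the power-sum method of \cite{OpenAI}, combined with the Hadamard matrix device of \cite{ABSS}. We claim no novelty for that method, and include a proof because we need a specific form of the statement.

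\section{Preliminaries}
\label{sec:prelim}

\paragraph{Metric trees.}
All trees are finite with positive rational edge lengths, and a metric tree contains all points of its edges. We write $d$ for the metric of whichever tree is meant, $B(x,r)$ for a closed ball, and $\Lv(X)$ for the set of leaves. A one-point tree has one leaf. The \emph{eccentricity} of $x\in X$ is $\ecc(x)=\max_{x'\in X}d(x,x')$. In a rooted tree, $|x|$ is the depth of $x$ and $x\wedge x'$ is the lowest common ancestor, so that
\begin{equation}\label{eq:lca}
d(x,x')=|x|+|x'|-2|x\wedge x'|.
\end{equation}
The total number of nodes of the two input trees is $n$, and $\poly$ denotes a fixed polynomial in the length of the input.

\paragraph{Gromov-Hausdorff distance.}
The \emph{distortion} of a relation $R\subseteq X\times Y$ is
$$\dis(R)=\sup_{(x,y),(x',y')\in R}|d(x,x')-d(y,y')|.$$
If $(x,y)\in R$, then $x$ and $y$ are \emph{partners}. A \emph{correspondence} is a relation in which every point of $X$ and of $Y$ has a partner, and $\dgh(X,Y)=\frac12\inf\dis(R)$ over all correspondences. We write $\delta^*=\dgh(X,Y)$. A \emph{$\gamma$-approximation} is a number in $[\delta^*,\gamma\delta^*]$.

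\paragraph{The parameter.}
Following \cite{TW}, let $\htau_r=\htau_r(X,Y)$ be the maximum, over all balls of radius $r$ in $X$ or $Y$, of the sum of the degrees of the nodes in the ball. If this maximum is less than $2$, we set $\htau_r=2$. The value is nondecreasing in $r$.

\paragraph{Leaf covers.}
A relation is a \emph{leaf cover} if every leaf of $X$ and every leaf of $Y$ has a partner. Proposition~2.2 of \cite{LPZ} shows that, for finite metric trees, a relation giving a partner to every leaf of $X$ extends with the same distortion to one giving a partner to every point of $X$. Applying it once to each tree yields the following.

\begin{lemma}[\cite{LPZ}]\label{lem:extend}
Every leaf cover is contained in a correspondence of the same distortion.
\end{lemma}

\begin{corollary}\label{cor:leaf}
(i) The number $2\delta^*$ is the minimum distortion of $\{(x,f(x))\}_{x\in\Lv(X)}\cup\{(g(y),y)\}_{y\in\Lv(Y)}$ over all maps $f:\Lv(X)\to Y$ and $g:\Lv(Y)\to X$. In particular, some correspondence has distortion $2\delta^*$.

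(ii) If $R$ is a leaf cover and $(x,y)\in R$, then $|\ecc(x)-\ecc(y)|\le\dis(R)$.
\end{corollary}
\begin{proof}
Every correspondence contains a relation as in (i), and each such relation extends by Lemma~\ref{lem:extend}. The minimum exists by compactness. For (ii), a point farthest from $x$ or from $y$ is a leaf, and so has a partner.
\end{proof}

\section{Decision Problem for Integer Trees}
\label{sec:decision}

In this section $X$ and $Y$ have integer edge lengths, and $\eps\ge3$ is an integer. A \emph{grid point} is a point at integer distance from the nodes. A \emph{solution} is a pair of maps $(f,g)$ as in Corollary~\ref{cor:leaf}(i), with grid points as values, whose relation has distortion at most $\eps$. We call the elements of this relation the \emph{pairs} of the solution. Put $\tau=\htau_{3\eps+1}$.

\begin{theorem}\label{thm:decision}
Whether a solution exists can be decided in time $\eps^{O(\tau)}\poly$.
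\end{theorem}

\subsection{Partial Solutions and Signatures}

\paragraph{Candidate points.}
Let $P$ consist of the nodes of $X$ and the grid points of $X$ whose eccentricity is within $\eps$ of that of some leaf of $Y$. For $v\in P$, let $W(v)$ be the set of grid points $w\in Y$ with $|\ecc(w)-\ecc(v)|\le\eps+1$. Along an edge, the eccentricity is a maximum of linear functions of slope $\pm1$, so it takes each value at most twice. Hence $|P|=O(n^2\eps)$ and $|W(v)|=O(n\eps)$, and these sets are easily listed. By Corollary~\ref{cor:leaf}(ii), every solution has $g(y)\in P$ and $f(x)\in W(x)$.

\paragraph{Pieces.}
Root $X$ at a node and regard it as a tree with vertex set $P$. Let $v\in P$ have children $v_1,\dots,v_k$. For each $0\le i\le k$, the set consisting of $v$ and all vertices in the subtrees of $v_1,\dots,v_i$ is a \emph{piece} with \emph{gate} $v$. There are $O(|P|)$ pieces, and $P$ is one of them. Each piece is a singleton or the disjoint union of two smaller pieces. Every path from a piece $Z$ to $\bar Z=P\setminus Z$ passes through the gate of $Z$.

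A \emph{partial solution} on $Z$ consists of a choice of $f(x)\in W(x)$ for every leaf $x\in Z$ of $X$, and a map $g$ from a subset of $\Lv(Y)$ to $Z$, such that the resulting pairs have distortion at most $\eps$. A solution $S$ splits into $S|_Z$ and $S|_{\bar Z}$ according to the first coordinates of its pairs.

\paragraph{Signatures.}
Fix a piece $Z$ with gate $v$, and a point $w\in W(v)$. Let $B=B(w,2\eps)$, and call the components of $Y\setminus B$ \emph{branches}. A set of pairs \emph{meets} a branch $K$ if it contains a pair $(x,y)$ with $y\in K$. It \emph{fits} $w$ if all its pairs satisfy
$$|d(v,x)-d(w,y)|\le\eps+1 .$$

\begin{Definition}[Signature]
A partial solution $(f,g)$ on $Z$ is \emph{$w$-admissible} if it fits $w$ and $g$ is defined on all leaves of every branch that it meets. Its \emph{signature at $w$} then consists of:
\begin{description}\itemsep0pt
\item[{\sf (S1)}] the set of leaves in $B$ on which $g$ is defined;
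\item[{\sf (S2)}] the set of all $(y,d(v,x))$, over its pairs $(x,y)$ with $y\in B$;
\item[{\sf (S3)}] the set of branches it meets and, for each such branch $K$, the minimum and maximum of $d(v,x)-d(w,y)$ over its pairs with $y\in K$.
\end{description}
\end{Definition}

The signature determines the domain of $g$, which consists of the leaves in {\sf (S1)} and the leaves of the branches in {\sf (S3)}.

\begin{lemma}\label{lem:exchange}
Let $S$ be a solution and $Z$ a piece with gate $v$. There is $w\in W(v)$ such that $S|_Z$ is $w$-admissible and the following holds. If $Q$ is a $w$-admissible partial solution on $Z$ with the same signature as $S|_Z$, then $Q\cup S|_{\bar Z}$ is a solution.
\end{lemma}
\begin{proof}
Extend $S$ to a correspondence by Lemma~\ref{lem:extend}, and let $w$ be a grid point nearest to some partner of $v$. Then $S$ fits $w$, and $w\in W(v)$ by Corollary~\ref{cor:leaf}(ii).

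No branch is met by both $S|_Z$ and $S|_{\bar Z}$. Indeed, suppose that $(x,y)$ is a pair of the former, $(x',y')$ is a pair of the latter, and $y,y'$ lie in one branch. Then $d(y,y')\le d(w,y)+d(w,y')-4\eps$, and so
$$d(x,x')=d(v,x)+d(v,x')\ge d(w,y)+d(w,y')-2\eps-2\ge d(y,y')+2\eps-2>d(y,y')+\eps,$$
a contradiction. Thus $g$ sends every leaf of a branch met by $S|_Z$ into $Z$, and $S|_Z$ is $w$-admissible.

Now let $Q$ have the same signature. It defines $g$ on the same leaves as $S|_Z$, so only the distortion needs checking. Take a pair $(x,y)$ of $Q$ and a pair $(x',y')$ of $S|_{\bar Z}$. We must bound
$$D=d(x,x')-d(y,y')=d(v,x)+d(v,x')-d(y,y').$$
If $y\in B$, then by {\sf (S2)} some pair of $S|_Z$ gives the same value of $D$. Otherwise $y$ lies in a branch $K$ met by $S|_Z$, and hence $y'\notin K$. The path from $y$ to $y'$ passes through the unique boundary point of $K$. Therefore $D$ equals $d(v,x)-d(w,y)$ plus a quantity depending only on $K$, $x'$ and $y'$. By {\sf (S3)}, $D$ lies between two values given by pairs of $S|_Z$. In both cases $|D|\le\eps$.
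\end{proof}

\begin{lemma}\label{lem:count}
For fixed $Z$ and $w$ there are $\eps^{O(\tau)}$ signatures.
\end{lemma}
\begin{proof}
Either $B$ lies inside one edge, or every edge meeting $B$ has an endpoint in $B$. Hence $B$ contains $O(\tau\eps)$ grid points and at most $\tau$ leaves, and there are at most $\tau$ branches. This leaves $2^\tau$ choices for {\sf (S1)} and $\eps^{O(\tau)}$ choices for {\sf (S3)}.

A pair with $y\in B$ has $d(v,x)\le3\eps+1$. It is contributed by a leaf of $Y$ in $B$ or by a leaf of $X$ in $B(v,3\eps+1)$, so there are at most $2\tau$ such pairs. Thus {\sf (S2)} is a subset of size at most $2\tau$ of a set of size $U=O(\tau\eps^2)$. There are at most $(eU/2\tau)^{2\tau}=\eps^{O(\tau)}$ such subsets.
\end{proof}

\subsection{The Dynamic Program}

We process the pieces in order of size. For each piece $Z$, with gate $v$, we build a list of candidates and keep some of them in a table $\mathcal T(Z)$.

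\begin{description}\itemsep0pt
\item[Base case ($Z=\{v\}$):] The candidates are all partial solutions on $Z$.
\item[When $Z=Z_1\sqcup Z_2$:] The candidates are the unions of an entry of $\mathcal T(Z_1)$ and an entry of $\mathcal T(Z_2)$ whose maps $g$ have disjoint domains and whose pairs together have distortion at most $\eps$.
\item[Pruning:] For each $w\in W(v)$, and each signature at $w$ that occurs among the $w$-admissible candidates, store one such candidate in $\mathcal T(Z)$.
\item[Output:] Accept if and only if $\mathcal T(P)$ contains a solution.
\end{description}

\paragraph{Proof of Theorem \ref{thm:decision}: correctness.}
Acceptance exhibits a solution. For the converse we prove by induction that, for every piece $Z$ and every solution $S$, some $Q\in\mathcal T(Z)$ makes $Q\cup S|_{\bar Z}$ a solution. The case $Z=P$ is what we need.

If $Z$ is a singleton, then $S|_Z$ is a candidate. Otherwise, apply the induction hypothesis to $Z_1$, and then apply it to $Z_2$ and the new solution. This gives a solution that agrees with $S$ on $\bar Z$ and whose restriction to $Z$ is a candidate. In either case, Lemma~\ref{lem:exchange} lets us replace that candidate by a stored entry.

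\paragraph{Proof of Theorem \ref{thm:decision}: time complexity.}
In the base case the domain of $g$ has diameter at most $\eps$. If it is nonempty, it lies in the ball of radius $\eps$ around any of its members. So there are $O(n2^\tau)$ domains to try, and $O(n\eps)$ choices for $f(v)$. By Lemma~\ref{lem:count}, each table has $n\,\eps^{O(\tau)}$ entries. Distortions, admissibility and signatures are computed directly from the stored pairs in polynomial time. The total is $\eps^{O(\tau)}\poly$. \qed

\section{FPT Approximation Scheme for Gromov-Hausdorff Distance}
\label{sec:scheme}

We now return to arbitrary rational lengths. Root $X$ at a node, round the depth of every node down to an integer, and contract the edges of length zero. Call the resulting tree $\widehat X$, and define $\widehat Y$ in the same way.

\begin{lemma}\label{lem:round}
We have $\dgh(X,\widehat X)\le1$, $\dgh(Y,\widehat Y)\le1$, and $\htau_r(\widehat X,\widehat Y)\le\htau_{r+1}(X,Y)$ for all $r$.
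\end{lemma}
\begin{proof}
By (\ref{eq:lca}), the distance between two nodes changes by at most $2$. Pairing each node with its image gives a leaf cover, so Lemma~\ref{lem:extend} gives the first two bounds. The nodes that map into a ball of radius $r$ form a set of diameter at most $2r+2$. In a tree, such a set lies in a ball of radius $r+1$. Contraction does not increase the sum of their degrees.
\end{proof}

\begin{theorem}\label{thm:main}
Given metric trees $X,Y$ and a rational $\eta\in(0,1]$, we can compute a $(1+\eta)$-approximation of $\delta^*=\dgh(X,Y)$ in time $(2/\eta)^{O(\tau)}\poly$, where $\tau=\htau_{7\delta^*}(X,Y)$.
\end{theorem}
\begin{proof}
Put $k=\lceil30/\eta\rceil$. To \emph{test} a value $\delta>0$, scale both trees by $k/\delta$, round them, and apply Theorem~\ref{thm:decision} with $\eps=2k+5$.

If $\delta^*\le\delta$, the rounded trees are at distance at most $k+2$. Corollary~\ref{cor:leaf}(i) then gives maps $f,g$ of distortion at most $2k+4$. Moving their values to nearest grid points adds at most $1$, so the test accepts. Conversely, if the test accepts, the rounded trees are at distance at most $\eps/2$, and hence $\delta^*\le(1+5/k)\delta$. Since $3\eps+2=6k+17$, Lemma~\ref{lem:round} bounds the parameter of the test by $\htau_{(6+17/k)\delta}(X,Y)$.

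We can detect whether $\delta^*=0$ by suppressing nodes of degree two and testing isomorphism of weighted trees. If $\delta^*>0$, the polynomial-time $O(n)$-approximation of \cite{AFNSW} gives $\delta_0$ with $\delta_0\le\delta^*\le O(n)\,\delta_0$. Test $\delta=\delta_0(1+1/k)^i$ for $i=0,1,2,\dots$, and output $(1+5/k)\delta$ at the first acceptance.

There are $O(k\log n)$ tests, and each has $\delta\le(1+1/k)\delta^*$. The output is at least $\delta^*$ and at most $(1+5/k)(1+1/k)\delta^*\le(1+\eta)\delta^*$. As $(6+17/k)(1+1/k)<7$, each test takes time $k^{O(\tau)}\poly$.
\end{proof}

\paragraph{Remarks:}
The algorithm does not need to know $\tau$, and our parameter is never larger than that of \cite{TW}. For bounded $\tau$ the scheme is fully polynomial. We have not optimized the polynomial factor, which is larger than the one in \cite{TW}.

\section{Hardness of Exact Computation}
\label{sec:exact}

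\begin{theorem}\label{thm:exact}
Deciding whether $\dgh(X,Y)\le10$ is NP-hard, even when $X$ and $Y$ are caterpillars of maximum degree $3$ and $\htau_{28\delta^*}\le12$.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time exact algorithm even for a fixed value of the parameter. Edge lengths are written in binary here.

We reduce from {\sc Partition} \cite{GJ}. Given positive rationals $w_1,\dots,w_m$, scaled to have sum $\omega=1/10$, the question is whether some subset has sum $\omega/2$.

\paragraph{Construction.}
Let $M=10^4$ and $\Lambda=(m+1)M$. Both trees have the segment $[0,\Lambda]$ as their \emph{spine}. Each has four pendant edges called \emph{legs}: legs $1,2$ are attached at $0$, and legs $3,4$ at $\Lambda$. For each $i\le m$ we also attach five pendant edges called \emph{hairs}, two to $X$ and three to $Y$. The tables give their lengths, and the positions of the hairs relative to $iM$.
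\begin{center}
\begin{tabular}{c|cccc}
leg & 1&2&3&4\\\hline
length in $X$& $M+10$&$2M$&$3M+10-\omega$&$4M$\\
length in $Y$& $M$&$2M+10$&$3M$&$4M+10-\omega$
\end{tabular}

\medskip
\begin{tabular}{c|cc|ccc}
&\multicolumn{2}{c|}{in $X$}&\multicolumn{3}{c}{in $Y$}\\
hair&$\mathsf A_i$&$\mathsf B_i$&$\mathsf C_i$&$\mathsf D_i$&$\mathsf E_i$\\\hline
position&17&9&0&9&11\\
length&$10+w_i$&12&$10+w_i$&9&5
\end{tabular}
\end{center}

At distortion $20$, the hairs force the tip of $\mathsf A_i$ or the tip of $\mathsf C_i$ to be paired with the spine. Each choice uses $2w_i$ from one of two budgets of size $\omega$, which are set by the legs. The following lemma is proved in Appendix~\ref{app:partition}.

\begin{lemma}\label{lem:partition}
We have $\dgh(X,Y)\le10$ if and only if some subset of the $w_i$ has sum $\omega/2$.
\end{lemma}

Each tree is within Hausdorff distance $12$ of a copy of the tree formed by the spine and legs of lengths $M,2M,3M,4M$. Hence $\delta^*\le24$. A ball of radius $28\cdot24$ contains either nodes belonging to a single index $i$, whose degrees sum to at most $12$, or at most one node. Theorem~\ref{thm:exact} follows.

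\section{Hardness of Approximation}
\label{sec:gap}

\subsection{From Linear Equations to Trees}

Let $A\in\{0,1\}^{m\times k}$ and $b\in\mathbb Z_{\ge0}^m$ with $m,k\ge1$, and let $C\ge1$ be an integer. Put
$$L=10(C+1),\qquad t_j=(j+3)L\quad(1\le j\le m),\qquad s_i=t_m+iL\quad(1\le i\le k).$$

\paragraph{Construction.}
The rooted tree $Y$ is made of the following paths.
\begin{itemize}\itemsep0pt
\item Two \emph{legs} of length $s_k+L$ start at the root.
\item For each $i\le k$ and $\theta\in\{0,\dots,L-1\}$, a \emph{stem} $(i,\theta)$ of length $s_i$ starts at the root.
\item Whenever $A_{ji}=1$, the stem $(i,\theta)$ carries a \emph{hair of type $j$} at every depth $h\equiv\theta\pmod L$ with $0\le h<t_j$. This hair has length $t_j-h$, so its tip has depth $t_j$.
\end{itemize}
The tree $X$ is a copy of $Y$ with $b_j$ \emph{extra} hairs of type $j$, of length $t_j$, attached at the root for each $j$. We subdivide all paths into unit edges. The size of the trees is polynomial in $m$, $k$, $C$ and $\sum_j b_j$.

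\begin{lemma}\label{lem:yes}
If $A\xi=b$ has a solution $\xi\in\{0,1\}^k$, then $\dgh(X,Y)\le1$.
\end{lemma}
\begin{proof}
Pair the tips of corresponding legs. Pair the tip of stem $(i,\theta)$ of $X$ with that of stem $(i,\theta')$ of $Y$, where $\theta'=\theta+\xi_i\bmod L$. Pair the tip of the type-$j$ hair at depth $h$ on the first stem with the tip of the type-$j$ hair at depth $h+\xi_i$ on the second. If $h+\xi_i=t_j$, use instead the point of depth $t_j$ on the second stem.

The type-$j$ hairs of $Y$ left over are those at depth $0$ on the stems $(i,0)$ with $A_{ji}=\xi_i=1$. They are attached at the root, and there are $b_j$ of them. Pair their tips with those of the extra hairs.

This leaf cover preserves depth. For two distinct leaves belonging to the same stem $(i,\theta)$ of $X$, it increases the depth of the lowest common ancestor by $\xi_i$. For any other two distinct leaves, the lowest common ancestor is the root in both trees. By (\ref{eq:lca}) the distortion is at most $2$, and Lemma~\ref{lem:extend} applies.
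\end{proof}

Conversely, a correspondence of small distortion permutes the $L$ stems of each index $i$, and the winding numbers of these permutations solve the system. The proof is in Appendix~\ref{app:no}.

\begin{lemma}\label{lem:no}
If $\dgh(X,Y)<C+1$, then $A\xi=b$ has an integer solution with $\|\xi\|_\infty\le C$.
\end{lemma}

\subsection{Polynomial Gap and Optimality of the Exponent}

The next lemma supplies hard systems. Its proof, which follows the method of \cite{OpenAI}, is in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
Given a 3-CNF formula $\varphi$ and an integer $C\ge1$, one can construct, in time polynomial in $|\varphi|$ and $C$, a $0/1$ matrix $A$ and a nonnegative integer vector $b$ written in unary, such that:

(i) if $\varphi$ is satisfiable, then $A\xi=b$ has a $0/1$ solution;

(ii) if $A\xi=b$ has an integer solution with $\|\xi\|_\infty\le C$, then $\varphi$ is satisfiable.
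\end{lemma}

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that, for metric trees with unit edge lengths and $n$ nodes in total, it is NP-hard to distinguish $\dgh(X,Y)\le1$ from $\dgh(X,Y)>n^c$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:linear} with $C=|\varphi|\ge2$, and build the trees above. Then $n\le C^a$ for an absolute constant $a$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the distance is at most $1$ if $\varphi$ is satisfiable, and at least $C+1>n^{1/a}$ otherwise.
\end{proof}

\begin{corollary}\label{cor:gap}
Unless $\mathrm{P}=\mathrm{NP}$, for some $c'>0$ no polynomial-time algorithm achieves factor $n^{c'}$ for the interleaving distance between merge trees with $n$ nodes, or for the Gromov-Hausdorff distance between metric spaces with $n$ points.
\end{corollary}
\begin{proof}
For nodes $u\in X$ and $v\in Y$, view the trees as merge trees with heights $-d(u,\cdot)$ and $-d(v,\cdot)$. Let $\mu$ be the least interleaving distance over all such $u,v$. Then $\mu/14\le\delta^*\le2\mu$ by \cite{AFNSW} (see \cite[Claim 1]{TW}), which gives the first statement. For the second, replacing both trees by their node sets changes $\delta^*$ by at most $1$.
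\end{proof}

The same trees show that the exponent in Theorem~\ref{thm:main} has the right order.

\begin{theorem}\label{thm:eth}
Under ETH, no algorithm approximates $\delta^*$ within a factor less than $2$ in time $2^{o(\tau)}\poly$, even for $\tau=\htau_{28\delta^*}$.
\end{theorem}
\begin{proof}
By the sparsification lemma \cite{IPZ}, ETH excludes time $2^{o(M)}$ for 3-CNF formulas with $M$ clauses. Introduce an unknown for each literal. For each clause introduce two further unknowns, and require that they and the literals of the clause sum to $3$. Give each unknown $u$ a complement $\bar u$ with $u+\bar u=1$; for a literal, this is the opposite literal.

Every solution in $\{-1,0,1\}$ is then a $0/1$ solution, and one exists exactly when the formula is satisfiable. With $C=1$, our trees have $\delta^*\le1$ in the satisfiable case and $\delta^*\ge2$ otherwise.

Here $L=20$, the matrix has $O(M)$ nonzero entries, and $\sum_jb_j=O(M)$. A ball of radius $28$ meets $O(1)$ hairs of each type on each stem, and so it meets $O(M)$ unit edges. Thus $\tau=O(M)$ in the satisfiable case. Running the supposed algorithm, and rejecting if it exceeds the resulting time bound, would contradict ETH.
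\end{proof}

\section{Concluding Remarks}

Under the degree-bound parameter, the Gromov-Hausdorff distance between metric trees can be approximated arbitrarily well but, unless $\mathrm{P}=\mathrm{NP}$, not computed exactly. Without the parameter, the best factor achievable in polynomial time is $n^{\Theta(1)}$ under the same assumption.

Two quantitative questions remain open. Our exponent $c$ is small, and we do not know whether the factor $O(\sqrt n)$ of \cite{AFNSW} for unit edge lengths is optimal. We also do not know whether the term $(2/\eta)^{O(\tau)}$ in Theorem~\ref{thm:main} can be replaced by $F(\tau)\,\eta^{-O(1)}$ for some function $F$.

\appendix

\section{Proof of Lemma \ref{lem:partition}}
\label{app:partition}

Describe a point by $(p,h)$, where $p$ is its projection on the spine and $h$ is its \emph{height}, that is, its distance from the spine. For a pair $e=((p,h),(q,k))\in X\times Y$, put
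$$\ell(e)=(h-k)-(p-q),\qquad r(e)=(h-k)+(p-q),\qquad \|e\|=|h-k|+|p-q|.$$
Note that $\|e\|=\max\{|\ell(e)|,|r(e)|\}$. Two pairs $e=(x,y)$ and $e'=(x',y')$ are \emph{independent} if no hair or leg contains a point of positive height from each. In that case
$$d(x,x')-d(y,y')=(h-k)+(h'-k')+|p-p'|-|q-q'|.$$
This is at most $\|e\|+\|e'\|$ in absolute value. If also $p\le p'$ and $q\le q'$, then
\begin{equation}\label{eq:lr}
d(x,x')-d(y,y')=\ell(e)+r(e').
\end{equation}
We write $w(I)=\sum_{i\in I}w_i$. Positions near the hairs of index $i$ are given relative to $iM$.

\paragraph{From a partition to a leaf cover.}
Suppose $\{1,\dots,m\}=I\sqcup J$ with $w(I)=w(J)=\omega/2$. Let $u_i$ be $w_i$ plus twice the weight of the smaller indices in the same class as $i$. Pair the tips of corresponding legs. For $i\in I$, add the pairs
\begin{gather*}
((17,10+w_i),(17+u_i,0)),\qquad((9,12),(9,2.5)),\qquad((9,9.5),(0,10+w_i)),\\
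((9,0),(9,9)),\qquad((11,0),(11,5)).
\end{gather*}
For $i\in J$, add the pairs
$$((u_i,0),(0,10+w_i)),\qquad((17,10+w_i),(9,9)),\qquad((9,12),(11,5)).$$
This is a leaf cover. Call the leg pairs and the first pair of each list \emph{tight}. Tight pairs have $\|e\|\le10.1$, and all others have $\|e\|\le9.6$. So two independent pairs that are not both tight have distortion less than $20$.

Dependent pairs occur only within the list of an index $i\in I$. The second and third pairs have distances $2.5$ in $X$ and $21.5+w_i$ in $Y$. The second and fourth have distances $12$ and $6.5$. Both differences are less than $20$.

Tight pairs appear in the same order along both spines, so (\ref{eq:lr}) applies to them. The tight pair of $i\in I$ has
$$\ell=10+2w(I\cap[1,i]),\qquad r=10-2w(I\cap[1,i-1]).$$
The pair of leg $1$ has $\ell=r=10$, and that of leg $3$ has $\ell=r=10-\omega=10-2w(I)$. For any two of these pairs, taken from left to right, we get $0\le\ell(e)+r(e')\le20$. The pairs of $J$ and of legs $2,4$ behave in the same way with all signs reversed. For one pair from each group, $|\ell(e)+r(e')|\le2\omega$. Hence the distortion is at most $20$, and $\dgh(X,Y)\le10$ by Lemma~\ref{lem:extend}.

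\paragraph{From a correspondence to a partition.}
Suppose $\dgh(X,Y)\le10$. By Corollary~\ref{cor:leaf} there is a correspondence $R$ with $\dis(R)\le20$.

\medskip\emph{(Claim-1) Any partner of the tip of leg $j$, in either tree, lies on leg $j$ of the other tree, within $40$ of its tip.}

Let $x_1,\dots,x_4$ be the leg tips of $X$, with partners $y_1,\dots,y_4$; the other case is symmetric. The length of the subtree spanned by four points is half the length of a shortest closed tour through them. So the subtree spanned by the $y_j$ has length at least $\Sigma-40$, where $\Sigma=\Lambda+10M+20-\omega$ is the total length of the spine and legs in either tree. If some leg contained no $y_j$, this subtree would lose at least $M$ from $\Sigma$ and gain at most four hairs, which is impossible. Thus each leg contains exactly one $y_j$, within $40$ of its tip.

For four points placed in this way, the distances from the point on leg $j$ to the other three sum to $2jM+10M+2\Lambda$, with error at most $240$. The sums for $x_j$ and $y_j$ differ by at most $60$. Hence $y_j$ lies on leg $j$.

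\medskip
Choose $e_1,e_3\in R$ containing the tips of legs $1,3$ of $X$, and $e_2,e_4\in R$ containing the tips of legs $2,4$ of $Y$. By (Claim-1),
\begin{equation}\label{eq:legs}
\ell(e_1)\ge10,\qquad\ell(e_2)\le-10,\qquad r(e_3)\ge10-\omega,\qquad r(e_4)\le-(10-\omega).
\end{equation}

\emph{(Claim-2) If $e\in R$ contains the tip of a hair, then $\|e\|\le10.1$.}

The tip is at distance at least $(j+1)M-60$ from the point of $e_j$ in its tree. Its partner cannot lie on leg $j$, since it would then be within $jM+10$ of the other point of $e_j$. So $e$ is independent of every $e_j$. Now (\ref{eq:lr}) and (\ref{eq:legs}) give $|r(e)|\le10$ and $|\ell(e)|\le10+\omega$.

\medskip
Fix one partner for every hair tip.

\medskip\emph{(Claim-3) For each $i$, the partner of the tip of $\mathsf A_i$ or that of the tip of $\mathsf C_i$ lies on the spine.}

Suppose not. By (Claim-2), the partner of the tip of $\mathsf A_i$ lies on $\mathsf D_i$, because $\mathsf C_i$ and $\mathsf E_i$ would give $\|e\|\ge11$. Likewise the partner of the tip of $\mathsf C_i$ lies on $\mathsf B_i$, at height at least $8.9$.

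Consider the partner of the tip of $\mathsf B_i$. The spine would give $\|e\|\ge12$, and $\mathsf C_i$ would give $\|e\|\ge10.9$. It cannot lie on $\mathsf D_i$, since that hair has length $9$ while the tips of $\mathsf A_i$ and $\mathsf B_i$ are more than $30$ apart. So it lies on $\mathsf E_i$, at height at least $3.9$.

The pairs containing the tips of $\mathsf B_i$ and $\mathsf C_i$ now have distance at most $3.1$ in $X$ and at least $3.9+11+10=24.9$ in $Y$. This contradicts $\dis(R)\le20$.

\medskip
Let $I$ be the set of $i$ for which the partner of the tip of $\mathsf A_i$ lies on the spine, and define $J$ in the same way using $\mathsf C_i$. List $e_1$, then the pairs of the tips of $\mathsf A_i$ for $i\in I$ in increasing order, and then $e_3$. By (Claim-2), equation (\ref{eq:lr}) applies to consecutive pairs, so $\ell(e)+r(e')\le20$ for each of them. The pair of $i\in I$ has $\ell+r=20+2w_i$. Summing the $|I|+1$ inequalities and using (\ref{eq:legs}), we get
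$$10+20|I|+2w(I)+(10-\omega)\le20(|I|+1).$$
Thus $w(I)\le\omega/2$. The same argument with $e_2$ and $e_4$ gives $w(J)\le\omega/2$. By (Claim-3), $w(I)+w(J)\ge\omega$, and hence $w(I)=\omega/2$. \qed

\section{Proof of Lemma \ref{lem:no}}
\label{app:no}

Let $R$ be a correspondence of distortion $\eps<2(C+1)=L/5$. Because of the two legs, $\ecc(z)=s_k+L+|z|$ for every point $z$ of either tree. By Corollary~\ref{cor:leaf}(ii), the depths of partners differ by at most $\eps$. By (\ref{eq:lca}), for any two pairs of $R$, the depths of the two lowest common ancestors differ by at most $3\eps/2$.

\paragraph{Matching the leaves.}
Call leaves $x\in X$ and $y\in Y$ \emph{matched} if $|x|=|y|$ and one of them is a descendant of a partner of the other. (A point counts as its own descendant.) A matched pair arises from a pair of $R$ by moving one point by at most $\eps$. So the matched pairs form a relation of distortion at most $3\eps$. Distinct leaves of equal depth in one tree are at distance at least $2L>3\eps$. Hence matching is a depth-preserving partial bijection $\sigma$ from $\Lv(X)$ to $\Lv(Y)$.

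Call a leaf \emph{long} if its distance to every node of degree at least $3$ is at least $L$. Stem tips are long, as are the tips of hairs attached at depth at most $3L$.

\medskip\emph{(Claim-1) Every long leaf is matched, and all its partners are ancestors of its match.}

By symmetry, consider a long leaf $x\in X$. Let $\tilde y$ be a partner of $x$, let $y$ be a leaf below $\tilde y$, and let $\tilde x$ be a partner of $y$. Then
$$|x\wedge\tilde x|\ge|\tilde y|-3\eps/2\ge|x|-5\eps/2>|x|-L,$$
so $\tilde x$ is an ancestor of $x$. It follows that $|x|-\eps\le|\tilde y|\le|y|\le|\tilde x|+\eps\le|x|+\eps$. All leaf depths are multiples of $L$, so $|y|=|x|$ and $y=\sigma x$.

\medskip\emph{(Claim-2) If $x,x',\sigma x,\sigma x'$ are long, then $|x\wedge x'|$ and $|\sigma x\wedge\sigma x'|$ differ by at most $C$.}

Assume $x\ne x'$. Partners of $x$ and $x'$ are ancestors of $\sigma x$ and $\sigma x'$ at distance at most $\eps<L$ from them. They therefore lie on the path between these two long leaves, and $d(x,x')\le d(\sigma x,\sigma x')+\eps$. The reverse inequality holds by symmetry. By (\ref{eq:lca}), the two depths differ by at most $\eps/2<C+1$, and they are integers.

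\paragraph{Stems and hairs.}
Since $\sigma$ preserves depth, it preserves the types of hairs. It also sends the tip of stem $(i,\theta)$ to the tip of stem $(i,\pi_i(\theta))$, for some permutation $\pi_i$ of $\{0,\dots,L-1\}$. We identify hairs with their tips. The attachment depth of a hair $z$ is $\alpha(z)=\max_u|z\wedge u|$, where $u$ ranges over the stem tips.

Every hair with $\alpha<2L$ is long, and hence matched. Suppose that one of $z,\sigma z$ has $\alpha<2L$. As $\sigma$ changes the depths of lowest common ancestors by at most $3\eps/2<L$, both have $\alpha<3L$, and so both are long. Applying (Claim-2) to $z$ and each stem tip gives:
\begin{itemize}
\item[($*$)] $|\alpha(z)-\alpha(\sigma z)|\le C$; and if $z$ is attached to stem $(i,\theta)$ with $\alpha(z)>C$, then $\sigma z$ is attached to stem $(i,\pi_i(\theta))$.
\end{itemize}

\paragraph{Counting.}
Call a hair \emph{high} if $\alpha<L$. All high hairs are matched, and $X$ has $b_j$ more high hairs of type $j$ than $Y$. Counting hairs $z$ of type $j$ in $X$, we get
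\begin{equation}\label{eq:flux}
b_j=\#\{z:\ z\text{ is high and }\sigma z\text{ is not}\}-\#\{z:\ \sigma z\text{ is high and }z\text{ is not}\}.
\end{equation}
Define
$$U_i=\{\theta:\ L+\pi_i(\theta)-\theta\le C\},\qquad V_i=\{\theta:\ L+\theta-\pi_i(\theta)\le C\}.$$
Then $U_i\subseteq[L-C,L-1]$ and $V_i\subseteq[0,C-1]$, so each set has at most $C$ elements.

Suppose $z$ is counted in the first term of (\ref{eq:flux}). By ($*$) we have $\alpha(z)\ge L-C>C$. So $z$ is attached at depth $\theta$ to some stem $(i,\theta)$ with $A_{ji}=1$, and $\sigma z$ is attached at depth $L+\pi_i(\theta)$ to stem $(i,\pi_i(\theta))$. Hence $\theta\in U_i$.

Conversely, let $A_{ji}=1$ and $\theta\in U_i$, and let $z$ be the type-$j$ hair at depth $\theta$ on stem $(i,\theta)$. By ($*$), $\alpha(\sigma z)$ is congruent to $\pi_i(\theta)$ modulo $L$ and lies within $C$ of $\theta$. Since $L>2C$, it equals $L+\pi_i(\theta)$, and $z$ is counted. The first term is therefore $\sum_iA_{ji}|U_i|$.

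In the same way, the second term counts exactly the hairs at depth $L+\theta$ on the stems $(i,\theta)$ with $A_{ji}=1$ and $\theta\in V_i$; their images are attached at depth $\pi_i(\theta)$. Thus $\xi_i=|U_i|-|V_i|$ solves $A\xi=b$, and $|\xi_i|\le C$. \qed

\section{Proof of Lemma \ref{lem:linear}}
\label{app:linear}

Let the variables of $\varphi$ be $1,\dots,N$. Put $K=4C^2$, $s=NK^2$ and $T=s+2K$. Choose a prime $q$ with $30NKs<q\le60NKs$, and let $\F=\F_q$. Note that $NT\le3Ns<q$. We first construct a system over $\F$, and then convert it to the required form.

\paragraph{A system over $\F$.}
A \emph{table} is an array $\mu(p,w)$ of unknowns indexed by $p,w\in\F$; its \emph{rows} are indexed by $p$. For a function $\phi$ of $w$, let $\langle\mu,\phi\rangle\in\F[t]$ be the polynomial of degree less than $q$ whose value at each $p$ is $\sum_w\mu(p,w)\phi(w)$.

We use one table $\mu_0$, and one table $\mu_{c,\beta}$ for each clause $c$ and each of the at most seven assignments $\beta$ to its variables that satisfy it. We impose the following conditions for all $0\le j\le T$.
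\begin{description}\itemsep0pt
\item[{\sf (E1)}] Each row of $\mu_0$ sums to $1$, and $\mu_0=\sum_\beta\mu_{c,\beta}$ for each clause $c$.
\item[{\sf (E2)}] $\deg\langle\mu,w^j\rangle\le Nj$ for each table $\mu$.
\item[{\sf (E3)}] $(t-i)^j$ divides $\langle\mu_{c,\beta},(w-\beta_i)^j\rangle$ for each $c$, $\beta$ and each variable $i$ of $c$.
\end{description}
These are polynomially many linear equations, computable by interpolation.

Given a satisfying assignment, let $Q$ be the polynomial of degree less than $N$ whose value at $i$ is the truth value of variable $i$. Set $\mu_0(p,w)=1$ if $w=Q(p)$, and $0$ otherwise. Set $\mu_{c,\beta}=\mu_0$ if $\beta$ agrees with the assignment, and $\mu_{c,\beta}=0$ otherwise. The conditions hold, because $\langle\mu_0,w^j\rangle=Q^j$. This is a $0/1$ solution with at most one nonzero entry in each row.

\medskip\emph{(Claim) If {\sf (E1)}--{\sf (E3)} have a solution with at most $K$ nonzero entries in every row of every table, then $\varphi$ is satisfiable.}

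Consider a nonzero table $\mu$, and let $h\le K$ be the largest number of nonzero entries in one of its rows. For $0\le j\le s$, define
$$H_j=\big(\langle\mu,w^{j+a+b}\rangle\big)_{0\le a,b<h},\qquad\Delta=\det H_0 .$$
At $p\in\F$ we have $H_j(p)=V^{\top}\mathrm{diag}(\mu(p,w)w^j)\,V$. Here $w$ ranges over the support of row $p$, and $V=(w^a)_{w,\,a<h}$ is a Vandermonde matrix. Hence $\Delta(p)\ne0$ exactly when that support has size $h$. In particular $\Delta\ne0$, and we may define $\Gamma=H_0^{-1}H_1$ over $\F(t)$. Whenever $\Delta(p)\ne0$,
\begin{equation}\label{eq:spec}
\Gamma(p)=V^{-1}\mathrm{diag}(w)\,V .
\end{equation}

Let $\chi(z)=\det(zI-\Gamma)$. By {\sf (E2)}, $\deg\Delta\le Nh(h-1)<s$. By Cramer's rule, the entries of $\Delta\Gamma$ are polynomials of degree at most $Nh^2\le s$. The same bound holds for the coefficients of $\Delta\chi(z)=\det(zH_0-H_1)$. We attach the subscript of a table to these objects, and put $\chi=1$ for a zero table. We need two identities:
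\begin{align}
H_j\Gamma&=H_{j+1}&&\text{for each nonzero table and }0\le j<s,\label{eq:rec}\\
\textstyle\prod_\beta\chi_{c,\beta}(\Gamma_0)&=0&&\text{for each clause }c.\label{eq:div}
\end{align}
Note that $\mu_0\ne0$ by {\sf (E1)}, so $\Gamma_0$ is defined.

By (\ref{eq:spec}), identity (\ref{eq:rec}) holds at the more than $q-s$ points where $\Delta\ne0$. Multiplied by $\Delta$, it has degree at most $s+NT\le4Ns<q-s$. So it holds identically.

For (\ref{eq:div}), take any of the at least $q-8s$ points $p$ at which none of the determinants $\Delta$ involved vanishes. By (\ref{eq:spec}), $\Gamma_0(p)$ is diagonalizable, and its eigenvalues form the support of row $p$ of $\mu_0$. By {\sf (E1)}, each of them lies in the support of row $p$ of some $\mu_{c,\beta}$, and is thus a root of $\chi_{c,\beta}$ specialized at $p$. So (\ref{eq:div}) holds at $p$. Multiplied by $\Delta_0^{7K}$ and by the $\Delta_{c,\beta}$ of the nonzero tables, it has degree at most $7Ks+7s<q-8s$. So it too holds identically.

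For each variable $i$, extend the order of vanishing at $t=i$ to a valuation $\nu_i$ on a fixed algebraic closure of $\F(t)$. Let $\lambda$ be an eigenvalue of $\Gamma=\Gamma_{c,\beta}$, and let $i$ be a variable of $c$. We show that
\begin{equation}\label{eq:val}
\nu_i(\lambda-\beta_i)>0 .
\end{equation}
By (\ref{eq:rec}), the $(a,b)$ entry of $H_0(\Gamma-\beta_iI)^s$ is $\langle\mu_{c,\beta},w^{a+b}(w-\beta_i)^s\rangle$. Expanding $w^{a+b}$ in powers of $w-\beta_i$ and using {\sf (E3)}, we see that this entry is divisible by $(t-i)^s$. Multiplying by the adjugate of $H_0$ shows that $\Delta(\Gamma-\beta_iI)^s/(t-i)^s$ has entries in $\F[t]$. Its eigenvalues are integral over $\F[t]$, so they have nonnegative valuation. Therefore $s\,\nu_i(\lambda-\beta_i)\ge s-\deg\Delta>0$, which proves (\ref{eq:val}).

Now fix an eigenvalue $\lambda$ of $\Gamma_0$, and make variable $i$ true exactly when $\nu_i(\lambda-1)>0$. For each clause $c$, identity (\ref{eq:div}) shows that $\lambda$ is an eigenvalue of some $\Gamma_{c,\beta}$. The values $\nu_i(\lambda)$ and $\nu_i(\lambda-1)$ cannot both be positive. So by (\ref{eq:val}) our assignment agrees with $\beta$, and satisfies $c$. This proves the claim.

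\paragraph{A system over $\mathbb Z$.}
Treat the table entries as integer unknowns. Write each equation over $\F$ as $\sum_la_l\xi_l\equiv a_0\pmod q$ with $0\le a_l<q$. Replace it by
$$\sum_la_l\xi_l=a_0+q\sum_lu_l,$$
with one new unknown $u_l$ for each term. Every $0/1$ solution of the congruence extends to a $0/1$ solution of this equation, and every integer solution of the equation satisfies the congruence.

Next, pad each row $y$ of each table with zeros to a length $r<2q$ that is a power of two. For each row $\rho$ of the $r\times r$ Sylvester--Hadamard matrix, impose $\rho\cdot y=u-u'$ with two new unknowns $u,u'$. If $y$ is zero or a standard basis vector, these can be chosen in $\{0,1\}$. Conversely, if all unknowns are integers of absolute value at most $C$, then
$$\|y\|_2^2=\frac1r\sum_\rho(\rho\cdot y)^2\le4C^2=K .$$
So $y$ has at most $K$ nonzero entries, and the claim applies. The system now has properties (i) and (ii), and its coefficients have absolute value at most $q$.

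Finally, replace each unknown $\xi$ by unknowns $\xi^{(1)},\dots,\xi^{(q)}$ and $\bar\xi^{(1)},\dots,\bar\xi^{(q)}$, with equations $\xi^{(l)}+\bar\xi^{(l')}=1$ for all $l,l'$. For $a>0$, rewrite a term $a\xi$ as $\sum_{l\le a}\xi^{(l)}$, and a term $-a\xi$ as $\sum_{l\le a}\bar\xi^{(l)}-a$. Moving constants to the right gives a $0/1$ matrix $A$ and a polynomially bounded integer vector $b$, still with properties (i) and (ii). If some $b_j$ is negative, there is no $0/1$ solution, so $\varphi$ is unsatisfiable. In that case we output the single equation $\xi=C+1$ instead. \qed

\end{document}
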